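\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Fr}{Fr}

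\begin{document}

\title{Tate classes on simple abelian varieties for almost all Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a set of Newton polygons, whose proportion tends to $1$ as $g\to\infty$, with the following property. If a simple $g$-dimensional abelian variety over a finitely generated field has one fiber with such a polygon, then all its powers satisfy the Tate conjecture in codimension at most $g^{1/3}$. They satisfy it in every codimension if the center of the endomorphism algebra is totally real; otherwise the remaining codimensions reduce to Weil classes. For these varieties we also prove the Mumford--Tate conjecture in characteristic $0$, and its weak form in characteristic $p$. Finally, we prove the Tate conjecture for simple abelian varieties of any dimension that have an almost ordinary fiber.
\end{abstract}

\maketitle
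\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a finitely generated field $L$. The Tate conjecture in codimension $i$ asserts that algebraic cycles span
\[
H^{2i}_{\text{\'et}}(A_{\overline L},\bQ_l(i))^{\Gal(\overline L/L)} .
\]
Broe and Jiang \cite{BJ} proved it for $g=4$ by working through the possible Newton polygons and endomorphism algebras. In this paper $g$ is arbitrary, and we treat almost all Newton polygons at once.

Throughout, \emph{simple} means geometrically simple. Suppose that $A$ extends to an abelian scheme over a normal integral scheme $X$ of finite type over $\bZ$, whose function field is a finite extension of $L$. The fiber $A_x$ at a closed point of any such $X$ is called a \textbf{fiber} of $A$. We write $p$ for its characteristic, and we always take $l\neq p$. If $L$ has positive characteristic, the Newton polygon of $A$ itself is that of some fiber.

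\begin{theorem}\label{thm:A}
There are sets $\mathcal N_g$ of Newton polygons of $g$-dimensional abelian varieties, whose proportion among all such polygons tends to $1$ as $g\to\infty$, with the following property. Let $A$ be simple, and suppose that it has a fiber with Newton polygon in $\mathcal N_g$. Then the Tate conjecture holds for every power of $A$ in codimension at most $g^{1/3}$. If the center of $\End^0(A_{\overline L})$ is totally real, it holds for every power of $A$ in every codimension.
\end{theorem}

The sets $\mathcal N_g$ are explicit and do not depend on $p$. No genericity is asked of $A$ inside its Newton stratum.

\subsection*{Prior work on the Tate and Mumford--Tate conjectures}
The case of divisors is due to Tate, Zarhin, Mori and Faltings \cite{Ta,Za76,MB,Fa}. Over finite fields, fourfolds and fivefolds were treated in \cite{Br,Li}. The general case over finite fields follows from the Hodge conjecture for CM abelian varieties \cite{OAI} by a theorem of Milne \cite{Mi99}; see \cite{Mi26}. The theorem of \cite{BJ} over arbitrary finitely generated fields rests on Markman's work on Weil classes \cite{Ma}.

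Over an infinite field, the first obstacle in higher dimension is to identify the monodromy group. In characteristic $0$ the monodromy representation is minuscule. This yields the Mumford--Tate conjecture under numerical conditions on the dimension and the endomorphisms; see \cite{Pi}. Jiang \cite{Ji} developed a parallel theory for ordinary abelian varieties in characteristic $p$. For other Newton polygons the representation need not be minuscule \cite{Bu}, contrary to a conjecture of Zarhin \cite{Za85}.

The earlier results closest in spirit to ours are those of Lenstra and Zarhin \cite{LZ,Za93}. They use the denominators of slopes to exclude exceptional Tate classes on certain simple abelian varieties over finite fields. See also \cite{Za92} for the monodromy of abelian varieties with a reduction of K3 type.

\subsection{Isolated primes}
We regard a Newton polygon as a multiset of $2g$ slopes. It is symmetric under $\lambda\mapsto1-\lambda$, and the multiplicity of each slope is divisible by its denominator.

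\begin{defn}\label{def:iso}
An odd prime $r$ is \textbf{isolated} in a Newton polygon if exactly $2r$ slopes, counted with multiplicity, have denominator divisible by $r$. An isolated prime $r$ is \textbf{dominant} if moreover every slope has multiplicity less than $2r$, the slope $0$ has multiplicity less than $r$, and $r+1$ is not a power of $2$.
\end{defn}

For example, $7$ is isolated in $\{0^{g-7},(\frac17)^7,(\frac67)^7,1^{g-7}\}$. Theorem~\ref{thm:A} will follow from the next result and a count of polygons.

\begin{theorem}\label{thm:B}
Let $A$ be simple. Suppose that some prime $r\geq7$ with $r\nmid g$ is isolated in the Newton polygon of a fiber of $A$. Then $E=\End^0(A_{\overline L})$ is a field. The connected $l$-adic monodromy group of $A$ has the same derived group as the centralizer of $E$ in $\GSp_{2g}$. Moreover:
\begin{enumerate}
\item If $E$ is totally real, the Tate ring of every power of $A$ is generated by divisor classes.
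\item If $E$ is CM and $r$ is dominant, every Tate class of codimension less than $r/2$ on a power of $A$ is a polynomial in divisor classes.
\item If $E$ is CM, the Tate conjecture for all powers of $A$ follows from the algebraicity of the Weil classes on complex abelian varieties of dimension $2g$ that are of Weil type for $E$.
\item If $L$ has characteristic $0$, the Mumford--Tate conjecture holds for $A$. In characteristic $p$, the weak Mumford--Tate conjecture of \cite[Definition 1.4]{BJ} and Zarhin's minuscule weights conjecture hold for $A$.
\end{enumerate}
\end{theorem}

\subsection{The prime \texorpdfstring{$2$}{2}}
Following \cite{LZ}, consider Newton polygons in which exactly two slopes, counted with multiplicity, have even denominator. We call them \textbf{almost ordinary}. The main example is $\{0^{g-1},(\frac12)^2,1^{g-1}\}$, which defines the Newton stratum of codimension one. The polygon $\{0,(\frac12)^{2g-2},1\}$ is said to be of \textbf{K3 type}.

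\begin{theorem}\label{thm:C}
Let $A$ be simple, and suppose that it has a fiber that is almost ordinary or of K3 type. Then the Tate ring of $A$ is generated by divisor classes. In particular, the Tate conjecture holds for $A$.
\end{theorem}

For finite $L$ this recovers results of \cite{LZ,Za93}. In none of our theorems is the fiber assumed to be simple, so they do not follow from the finite field case by specialization. In characteristic $0$, Hodge classes are Tate classes over a finite extension \cite{De}. Theorems~\ref{thm:A}, \ref{thm:B}(1),(2) and \ref{thm:C} therefore give the Hodge conjecture in the same ranges.

\subsection{The role of torsion in Frobenius tori}
A $p$-adic valuation of the Frobenius eigenvalues defines a rational cocharacter of Serre's Frobenius torus. It usually has too many weights to be of use in a classification. We reduce the valuation modulo $\bZ_{(r)}$ instead. This forgets every slope with denominator prime to $r$, and leaves an element of the monodromy group of order $r$ with at most three eigenvalues. Its nontrivial eigenspaces have prime dimension $r$. Noncommutative endomorphisms, tensor decompositions, and coincidences between conjugate constituents would each force $r$ to divide $g$.

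\subsection{What is not proved}
These results fall short of the Tate conjecture for all abelian varieties. We construct no new algebraic cycles, and Weil classes remain an obstacle in Theorem~\ref{thm:B}(3). The set $\mathcal N_g$ does not contain the ordinary polygon, so an ordinary abelian variety is covered only if it has a suitable non-ordinary fiber. Over number fields we do not prove that such fibers exist.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:torsion} constructs the torsion elements. Section~\ref{sec:mono} computes the derived monodromy group. Theorem~\ref{thm:B} is proved in Section~\ref{sec:tate}, and Theorem~\ref{thm:C} in Section~\ref{sec:ao}. Section~\ref{sec:count} counts Newton polygons and proves Theorem~\ref{thm:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The monodromy group and the Tate ring}
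Let $A$ be simple, fix a polarization, and fix an embedding $\Qbar\subseteq\Qbar_l$. Put $V=H^1_{\text{\'et}}(A_{\overline L},\Qbar_l)$, and let $G\subseteq\GSp(V)$ be the Zariski closure of the image of Galois. The Tate conjecture descends along finite extensions. We therefore enlarge $L$ so that $G$ is connected and all endomorphisms of $A_{\overline L}$ are defined over $L$. Statements about generation by divisor classes refer to such a field. We replace $X$ by its normalization in a corresponding extension and invert $l$ on it. This does not change the Newton polygon of the chosen fiber.

We use the following facts \cite{Ta,Za76,MB,Fa}. The group $G$ is reductive, and its commutant in $\End(V)$ is spanned by $D=\End^0(A)$. Tate classes of codimension one on powers of $A$ are combinations of divisor classes.

The group $G$ contains the homotheties (see Lemma~\ref{lm:char} below), so $G=\bG_m\cdot H$ with $H=G\cap\Sp(V)$. After extension of scalars to $\Qbar_l$, the Tate classes of codimension $i$ on $A^k$ form the space
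\[
\Bigl(\bigwedge\nolimits^{2i}V^{\oplus k}\Bigr)^H .
\]
Their direct sum over $i$ is the \textbf{Tate ring} of $A^k$. Polynomials in divisor classes are called \textbf{Lefschetz classes}, and the other Tate classes are called \textbf{exceptional}.

\subsection{Decomposition under the center}
Let $E$ be the center of $D$. It is a totally real or CM field. Write $[D:E]=d^2$ and $\Sigma=\Hom(E,\Qbar)$, and let $\tau\mapsto\bar\tau$ be composition with the complex conjugation of $E$. Then
\[
V=\bigoplus_{\tau\in\Sigma}V_\tau,\qquad V_\tau\simeq W_\tau^{\oplus d},
\]
where the $W_\tau$ are pairwise non-isomorphic irreducible representations of $G$. They have a common dimension $n$, and
\begin{equation}\label{eq:dim}
2g=nd\,[E:\bQ].
\end{equation}
The polarization pairs $V_\tau$ perfectly with $V_{\bar\tau}$, and trivially with the other summands.

A point $y$ of $X$ with values in a finite field defines a semisimple geometric Frobenius element $\Fr_y\in G$, up to conjugacy. By Chebotarev's theorem these elements are Zariski dense in $G$. For $e\in E$ and $k\geq0$, the trace of $e\Fr_y^k$ on $V$ is a rational number, and equals the corresponding trace on crystalline cohomology. Hence there is a polynomial $P_y\in E[t]$ such that $\tau(P_y)$ is the characteristic polynomial of $\Fr_y$ on $V_\tau$ for every $\tau$.

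\subsection{Slopes}\label{sub:slopes}
Let $A_x$ be the chosen fiber, defined over $\bF_q$. Let $w$ be a $p$-adic valuation of $\Qbar$ with $w(q)=1$. Each $\tau\in\Sigma$ induces a prime $\mathfrak p\mid p$ of $E$, by means of $w\circ\tau$. The embeddings inducing $\mathfrak p$ form one orbit $\Sigma_{\mathfrak p}$ of the decomposition group of $w$, and $|\Sigma_{\mathfrak p}|=[E_{\mathfrak p}:\bQ_p]$.

For $\tau\in\Sigma_{\mathfrak p}$, the multiset of valuations of the eigenvalues of $\Fr_x$ on $W_\tau$ is determined by the $\mathfrak p$-adic Newton polygon of $P_x$. So it depends only on $\mathfrak p$. By the equality of traces above, this multiset repeated $d|\Sigma_{\mathfrak p}|$ times is the multiset of slopes of the isogeny factor $A_x[\mathfrak p^\infty]$ of $A_x[p^\infty]$. By the Dieudonn\'e--Manin classification, the multiplicity of a slope in $A_x[\mathfrak p^\infty]$ is divisible by its denominator.

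\section{Torsion in Frobenius tori}\label{sec:torsion}

Let $\Gamma\subseteq\Qbar^\times$ be the group generated by the eigenvalues of $\Fr_x$. It contains $q$.

\begin{lemma}\label{lm:char}
For every homomorphism $\chi:\Gamma\to\Qbar_l^\times$, the group $G$ contains the operator that acts by $\chi(\alpha)$ on the $\alpha$-eigenspace of $\Fr_x$. Its similitude factor is $\chi(q)$.
\end{lemma}

\begin{proof}
The Zariski closure of $\Fr_x^{\bZ}$ is a diagonalizable subgroup of $G$ with character group $\Gamma$, and $\chi$ is one of its points. The polarization pairs the eigenspaces for $\alpha$ and $q/\alpha$.
\end{proof}

Characters that factor through the weight give the homotheties. Now let $r$ be any prime, and fix a homomorphism $e_r:\bQ\to\Qbar_l^\times$ with kernel $\bZ_{(r)}$. Taking $\chi=e_r\circ w$ gives an element
\[
s=s_{r,w}\in H .
\]
It acts by $e_r(\lambda)$ on the eigenspaces whose eigenvalue has valuation $\lambda$.

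\begin{lemma}\label{lm:s}
Suppose that the odd prime $r$ is isolated in the Newton polygon of $A_x$, and that $r\nmid g$. Then $D=E$, and $r$ divides neither $n$ nor $[E:\bQ]$.

Given $\tau_0\in\Sigma$, one can choose $w$ so that the following holds. There are a primitive $r$-th root of unity $\zeta$, an orbit $B=\Sigma_{\mathfrak p}$ containing $\tau_0$, and an integer $a$ with $a|B|=r$, such that:
\begin{enumerate}
\item the eigenvalues of $s$ belong to $\{1,\zeta,\zeta^{-1}\}$;
\item $\zeta$ has multiplicity $a$ on $W_\tau$ if $\tau\in B$, and multiplicity $0$ otherwise;
\item $\zeta^{-1}$ has multiplicity $a$ on $W_\tau$ if $\tau\in\bar B$, and multiplicity $0$ otherwise.
\end{enumerate}
If $E$ is CM, then $B\cap\bar B=\emptyset$.
\end{lemma}

\begin{proof}
The slopes with denominator divisible by $r$ are some $\lambda$ and $1-\lambda$, each with denominator $r$ and multiplicity $r$. By \S\ref{sub:slopes}, the slope $\lambda$ occurs in $A_x[\mathfrak p^\infty]$ for exactly one $\mathfrak p$. Choose $w$ so that $\tau_0$ induces $\mathfrak p$, and put $B=\Sigma_{\mathfrak p}$ and $\zeta=e_r(\lambda)$. Let $a$ be the multiplicity of the valuation $\lambda$ on $W_{\tau_0}$. Then $ad|B|=r$. By \eqref{eq:dim}, the prime $r$ divides none of $n$, $d$ and $[E:\bQ]$. In particular $d=1$.

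This proves (1) and (2), and (3) follows because $s$ is symplectic. If $E$ is CM, conjugation acts freely on $\Sigma$. As $|B|$ is odd, the orbits $B$ and $\bar B$ are then distinct, hence disjoint.
\end{proof}

\section{Monodromy in the presence of an isolated prime}\label{sec:mono}

\subsection{Lie algebras with a short grading}
Let $W$ be a vector space of dimension at least $2$ over an algebraically closed field of characteristic $0$. Let $\fh\subseteq\mathfrak{sl}(W)$ be a semisimple Lie algebra acting irreducibly. We recall three results.
\begin{itemize}
\item (Serre \cite[\S4]{Se}; see also the proof of \cite[Theorem 3]{Ri}.) If $\fh$ contains a semisimple element with exactly two eigenvalues, of coprime multiplicities, then $\fh=\mathfrak{sl}(W)$.
\item (Kostant \cite[Theorem 1.2]{Ka}.) If $\fh$ contains $\mathrm{diag}(1,0,\dots,0,-1)$, then $\fh$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$.
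\item (Gabber \cite[Theorem 1.6]{Ka}.) If $\dim W$ is a prime $r$, then $\fh$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$, $\mathfrak{sl}_2$ acting by $\mathrm{Sym}^{r-1}$, or, for $r=7$, of type $G_2$.
\end{itemize}

\begin{lemma}\label{lm:symp}
Suppose that $\fh\subseteq\mathfrak{sp}(W)$, and that $\fh$ contains a semisimple element $Y$ with eigenvalues in $\{1,0,-1\}$. Let $W_1$ be its $1$-eigenspace. If $\dim W_1$ is either $1$ or a prime $r\geq7$ not dividing $\dim W$, then $\fh=\mathfrak{sp}(W)$.
\end{lemma}

\begin{proof}
The first case follows from Kostant's theorem, so let $\dim W_1=r$.

Suppose that $\fh$ is not simple. Then $W=\bigotimes_{i=1}^tW^{(i)}$ with $t\geq2$ and each factor self-dual of dimension at least $2$. Write $Y=\sum Y_i$ accordingly. The eigenvalues of $Y_i$ are symmetric about $0$ and differ by integers. So the largest one, $m_i$, lies in $\frac12\bZ_{\geq0}$, and $\sum m_i=1$. If some $m_i=0$, then $\dim W^{(i)}$ divides $\dim W_1$, so it equals $r$. Otherwise $t=2$ and each $Y_i$ has the eigenvalues $\pm\frac12$ with equal multiplicities, so $\dim W=4r$. Both conclusions contradict $r\nmid\dim W$.

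Thus $\fh$ is simple. Choose a Cartan subalgebra containing $Y$, and simple roots for which $Y$ is dominant. Roots are differences of weights of $W$, so they take integer values on $Y$. Let $\varpi$ be the highest weight of $W$, and $w_0$ the longest element of the Weyl group. Then
\[
\langle\varpi,Y\rangle=1,\qquad\langle\varpi-w_0\varpi,Y\rangle=2 .
\]
For a fundamental weight $\omega$, the element $\omega-w_0\omega$ of the root lattice is dominant and nonzero. All its coefficients in the simple roots are therefore positive, and $\langle\omega-w_0\omega,Y\rangle\geq1$. Hence $\varpi$ is a sum of at most two fundamental weights.

The centralizer of $Y$ is a proper Levi subalgebra. It acts irreducibly on $W_1$, with highest weight $\varpi$. Since $r$ is prime, exactly one of its simple factors, say $\fl$, acts nontrivially. We apply Gabber's theorem to $\fl$. The bound on $\varpi$ excludes $\mathrm{Sym}^{r-1}$, and $G_2$ is not a proper subdiagram of a connected Dynkin diagram. So $\fl$ has type $A_{r-1}$ or $B_{(r-1)/2}$, and $W_1$ is its standard representation up to duality.

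A simple Lie algebra with an irreducible symplectic representation has type $A_{2k-1}$, $B$, $C$, $D$ or $E_7$. We go through these types, using the tables of \cite{Bo}.

\emph{Type $E_7$.} Here $\fl$ must have type $A_6$, so $Y$ is a positive integer multiple of the coweight $\omega_2^\vee$. Every fundamental weight takes a value at least $\frac32$ on $\omega_2^\vee$. This contradicts $\langle\varpi,Y\rangle=1$.

\emph{Type $A_{2k-1}$.} The weights $\omega_i+\omega_{2k-i}$ are orthogonal, so $W$ is the $k$-th exterior power of the standard representation. As $\fl$ has type $A_{r-1}$, we have $k\geq4$. Write $Y=\mathrm{diag}(y_1\geq\dots\geq y_{2k})$. The integers $y_i-y_{2k+1-i}$ for $i\leq k$ are nonnegative and nonincreasing, and their sum is $2$. Hence $y_3=\dots=y_{2k-2}$. It follows that $\dim W_1=\binom Mi$ with $i\geq k-2\geq2$ and $M-i\geq k-2\geq2$. Such a binomial coefficient is not prime.

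\emph{Types $B_m$, $C_m$, $D_m$.} In the standard coordinates write $Y=(y_i)$ and $\varpi=(u_i)$, with $y_1\geq\dots\geq y_{m-1}\geq|y_m|$ and likewise for the $u_i$. We have $2y_i\in\bZ$, and the $u_i$ lie either all in $\bZ$ or all in $\frac12+\bZ$. If $\fl$ has type $B_{(r-1)/2}$, then $\fh$ has type $B$ and the $u_i$ are integers. Then $W$ is orthogonal, which is impossible. So $\fl$ has type $A_{r-1}$, and comes from $r$ coordinates with the same nonzero value of $|y_i|$. In particular $m\geq7$ and $y_i\geq\frac12$ for $i\leq5$. Since $y_{m-1}u_{m-1}+y_mu_m\geq0$, we obtain
\[
1=\sum_i y_iu_i\geq\tfrac12(u_1+\dots+u_5).
\]
Thus $\varpi$ is $(1,0,\dots,0)$, $(1,1,0,\dots,0)$ or $(2,0,\dots,0)$. The only symplectic representation on this list is the standard representation of $C_m$.
\end{proof}

\begin{remark}
The lemma fails for $r=5$. The $14$-dimensional symplectic representation of $\mathfrak{sp}_6$ has a grading with dimensions $5,4,5$.
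\end{remark}

\subsection{The derived group}
In the rest of this section and in the next, $A$ and $r$ are as in Theorem~\ref{thm:B}. By Lemma~\ref{lm:s}, we have $D=E$ and $V_\tau=W_\tau$.

\begin{proposition}\label{prop:der}
If $E$ is totally real, then $G^{\der}=\prod_{\tau}\Sp(W_\tau)$. If $E$ is CM, then $G^{\der}=\prod_{\{\tau,\bar\tau\}}\SL(W_\tau)$, where $\SL(W_\tau)$ acts on $W_{\bar\tau}$ by duality.
\end{proposition}

\begin{proof}
The right-hand side is the derived group of the centralizer of $E$ in $\GSp(V)$, so it contains $G^{\der}$. We may assume $n\geq2$. Let $\fh_\tau$ be the image of $\Lie G^{\der}$ in $\End(W_\tau)$. It is semisimple and acts irreducibly.

\emph{Step 1: a single constituent.} Take $s$ as in Lemma~\ref{lm:s}, with $\tau\in B$. Let $Y\in\End(W_\tau)$ act by $j$ on the $\zeta^j$-eigenspace of $s$, for $j=-1,0,1$. The numbers $\zeta^j$ with $|j|\leq2$ are distinct. So $\mathrm{Ad}(s)$ and $\mathrm{ad}(Y)$ have the same eigenspaces on $\End(W_\tau)$. As $s$ normalizes $\fh_\tau$, so does $Y$. (This is a case of Gabber's torus trick \cite[Theorem 1.0]{Ka}.) Derivations of $\fh_\tau$ are inner, so Schur's lemma shows that the traceless part of $Y$ lies in $\fh_\tau$.

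Recall that $a\in\{1,r\}$ and $r\nmid n$. If $E$ is CM, then $Y$ has two eigenvalues, with the coprime multiplicities $a$ and $n-a$. Serre's theorem gives $\fh_\tau=\mathfrak{sl}(W_\tau)$. If $E$ is totally real, then $Y$ is traceless, and Lemma~\ref{lm:symp} gives $\fh_\tau=\mathfrak{sp}(W_\tau)$.

\emph{Step 2: independence.} By Step 1, exactly one simple ideal of $\Lie G^{\der}$ acts nontrivially on each $W_\tau$. Write $\tau\sim\tau'$ if it is the same ideal for $\tau$ and $\tau'$. We must show that the equivalence classes are the sets $\{\tau,\bar\tau\}$.

If $\tau\sim\tau'$, then $W_{\tau'}$ is isomorphic to $W_\tau$ or to its dual as a representation of $G^{\der}$. Hence $\End(W_\tau)\simeq\End(W_{\tau'})$ as representations of $G$. The converse is clear. The trace of $\Fr_y$ on $\End(W_\tau)$ is $\tau(t_y)$, for an element $t_y\in E$ determined by $P_y$. Let $E'$ be the field generated by all the $t_y$. By density and semisimplicity, $\tau\sim\tau'$ if and only if $\tau$ and $\tau'$ agree on $E'$. So all classes have cardinality $[E:E']$, which is prime to $r$.

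The element $s$ acts nontrivially on $\End(W_\tau)$ exactly when $\tau\in B\cup\bar B$. This set is therefore a union of classes. Its cardinality divides $r$ if $E$ is totally real, and divides $2r$ if $E$ is CM. Thus $[E:E']$ divides $1$ in the first case and $2$ in the second, as required.
\end{proof}

\section{The Tate and Mumford--Tate conjectures}\label{sec:tate}

\subsection{Totally real center}
\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
By Proposition~\ref{prop:der}, we have $H=\prod_\tau\Sp(W_\tau)$. By the first fundamental theorem of invariant theory, the $H$-invariants in $\bigwedge V^{\oplus k}$ are generated in degree two. The invariants of degree two are spanned by divisor classes.
\end{proof}

\subsection{CM center}
Now let $E$ be CM. Let $\delta_\tau$ be the character of $G$ on $\det W_\tau$. Then $\delta_{\bar\tau}=\delta_\tau^{-1}$ on $H$. A \textbf{relation of length $m\geq1$} is a sequence $\tau_1,\dots,\tau_m$ in $\Sigma$, containing no conjugate pair, such that $\delta_{\tau_1}\cdots\delta_{\tau_m}$ is trivial on $H$. Repetitions are allowed. If $mn$ is even, a relation gives a line of Tate classes
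\begin{equation}\label{eq:line}
\det W_{\tau_1}\otimes\dots\otimes\det W_{\tau_m}\subseteq H^{mn}_{\text{\'et}}(A^m_{\overline L},\Qbar_l).
\end{equation}

\begin{lemma}\label{lm:gen}
As a module over the ring of Lefschetz classes, the Tate ring of $A^k$ is generated by $1$ and by the pullbacks of the lines \eqref{eq:line} under homomorphisms $A^k\to A^m$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:der} and the first fundamental theorem for $\SL_n$. The $G^{\der}$-invariants in $\bigwedge V^{\oplus k}$ are generated by contractions of $W_\tau$ with $W_{\bar\tau}$ and by determinants. The contractions are $H$-invariant of degree two, so they are Lefschetz. The determinants attached to $\tau$ span $\det W_\tau\otimes\mathrm{Sym}^n(\Qbar_l^k)$. This space is spanned by pullbacks of $\det W_\tau$ under homomorphisms $A^k\to A$ with integer coefficients, and $H$ acts on it by $\delta_\tau$. The product of a determinant for $\tau$ and one for $\bar\tau$ is invariant under $\GL(W_\tau)$, so it is a polynomial in contractions. Taking $H$-invariants of even degree gives the lemma.
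\end{proof}

To exclude short relations we need a particular element of $\Gal(\Qbar/\bQ)$.

\begin{lemma}\label{lm:cycle}
In the notation of Lemma~\ref{lm:s}, suppose that $r$ is dominant and that $|B|=r$. Then some $\phi\in\Gal(\Qbar/\bQ)$ acts on $B$ as an $r$-cycle and fixes every element of $\Sigma$ outside $B\cup\bar B$.
\end{lemma}

\begin{proof}
The decomposition group of $w$ acts on $\Sigma$ through a finite solvable group $\Delta$. Since $\Delta$ is transitive on $B$, it contains an element $\phi$ of $r$-power order that acts on $B$ as an $r$-cycle. Suppose that $\phi$ acts nontrivially on an orbit $\Sigma_{\mathfrak q}$ other than $B$ and $\bar B$. Let $N=|\Sigma_{\mathfrak q}|$. Every slope of $A_x[\mathfrak q^\infty]$ has multiplicity divisible by $N$, so $N<2r$. Hence $N\geq r$, and $\phi$ acts on $\Sigma_{\mathfrak q}$ as a single $r$-cycle.

Suppose that $N=r$. Each slope of $A_x[\mathfrak q^\infty]$ then has multiplicity exactly $r$, so its denominator is $1$ or $r$. The slopes with denominator $r$ occur only at $\mathfrak p$ and $\bar{\mathfrak p}$. So $0$ or $1$ has multiplicity at least $r$ in $A_x$, contrary to dominance.

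Suppose that $r<N<2r$. A nontrivial system of blocks in $\Sigma_{\mathfrak q}$ would consist of fewer than $r$ blocks, each of size less than $r$. No $r$-cycle preserves such a system, so the action of $\Delta$ is primitive. A solvable primitive group acts by affine maps on a vector space over a prime field $\bF_b$. The fixed points of $\phi$ form a nonempty affine subspace. Hence $r=b^k-b^j$ with $0\leq j<k$. Since $r$ is an odd prime, this forces $j=0$ and $b=2$. Then $r+1$ is a power of $2$, again contrary to dominance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
By Lemma~\ref{lm:gen}, it suffices to show that every relation satisfies $mn\geq r$. Suppose that $\tau_1,\dots,\tau_m$ is a relation with $mn<r$. Apply Lemma~\ref{lm:s} with $\tau_0=\tau_1$. Since $a\leq n<r$, we have $a=1$ and $|B|=r$. Let $\phi$ be as in Lemma~\ref{lm:cycle}.

There are elements $b_y\in E^\times$ with $\delta_\tau(\Fr_y)=\tau(b_y)$ for all $\tau$. By the density of Frobenius elements, the lattice
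\[
\mathcal R=\Bigl\{u\in\bZ^\Sigma:\ \prod_\tau\delta_\tau^{u_\tau}=1\text{ on }G\Bigr\}
=\Bigl\{u\in\bZ^\Sigma:\ \prod_\tau\tau(b_y)^{u_\tau}=1\text{ for all }y\Bigr\}
\]
is stable under $\Gal(\Qbar/\bQ)$. It is saturated in $\bZ^\Sigma$ because $G$ is connected. It contains
\[
u=\sum_{j=1}^m\bigl([\tau_j]-[\bar\tau_j]\bigr),
\]
since the corresponding character is trivial both on $H$ and on the homotheties.

The vector $u$ is nonzero at $\tau_1$, and its support meets $B$ in at most $m<r$ points. So $u$ is not constant on $B$, and $u-\phi u\neq0$. Let $M\subseteq\bQ^\Sigma$ be the space of vectors that are supported on $B\cup\bar B$, are odd under conjugation, and have sum zero over $B$. It contains $u-\phi u$. As $r$ is prime, $M$ is an irreducible $\bQ[\phi]$-module. Hence $M\subseteq\mathcal R\otimes\bQ$. It follows that the character $\epsilon_\tau=\delta_\tau/\delta_{\bar\tau}$ is the same for all $\tau\in B$.

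On the other hand, $\epsilon_\tau(s)$ equals $\zeta^2$ for $\tau\in B$, equals $\zeta^{-2}$ for $\tau\in\bar B$, and equals $1$ otherwise. So $B$ is an entire fiber of the map $\tau\mapsto\epsilon_\tau$. The fibers of this map have cardinality $[E:E'']$, where $E''$ is generated by the elements $b_y/\bar b_y$. Thus $r$ divides $[E:\bQ]$, contradicting Lemma~\ref{lm:s}.
\end{proof}

\subsection{Comparison with characteristic \texorpdfstring{$0$}{0}}
If $L$ has characteristic $0$, embed it in $\bC$ and put $\widetilde A=A_{\bC}$. In characteristic $p$ we use that $D=E$ is a field. By \cite[Proposition 6.3]{BJ}, which rests on work of Chai, Conrad and Oort, $A_{\overline L}$ lifts up to isogeny to characteristic $0$ together with its $E$-action. Let $\widetilde A$ be the complex generic fiber of such a lift. In both cases $G$ is contained in the base change of the Mumford--Tate group of $\widetilde A$; see \cite{De} and \cite[Lemma 6.1]{BJ}.

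\begin{proof}[Proof of Theorem~\ref{thm:B}(4)]
The Mumford--Tate group lies between $G$ and the centralizer of $E$ in $\GSp(V)$. By Proposition~\ref{prop:der}, the three groups have the same derived group. In characteristic $p$ this is the weak Mumford--Tate conjecture, and the representations in Proposition~\ref{prop:der} are minuscule. In characteristic $0$, the connected centers of the monodromy group and the Mumford--Tate group are known to agree \cite{Va,UY}; see also \cite{Co} for finitely generated fields. So the two groups are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Let $n_\sigma$ be the multiplicity of $\sigma:E\to\bC$ on $\Lie\widetilde A$, so that $n_\sigma+n_{\bar\sigma}=n$. Choose $n$ CM types of $E$ such that each $\sigma$ belongs to exactly $n_{\bar\sigma}$ of them. Let $\widetilde C$ be the product of corresponding CM abelian varieties. Then $\widetilde A\times\widetilde C$ has dimension $2g$ and is of Weil type for $E$. Assume that its Weil classes are algebraic.

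Let $C$ be a model of $\widetilde C$ over a number field if $L$ has characteristic $0$, and its reduction over a finite field otherwise. Enlarge $L$ as necessary. By specialization, each line $\det W_\tau\otimes\det H^1(C)_\tau$ in the cohomology of $A\times C$ lies in the span of algebraic classes.

Let $z$ generate a line \eqref{eq:line}, and let $z'$ generate $\bigotimes_j\det H^1(C)_{\tau_j}$. Then $z\otimes z'$ is algebraic on $A^m\times C^m$. As $z$ is a Tate class, so is $z'$. By semisimplicity, there is a Tate class $z''$ on $C^m$ of complementary degree that pairs nontrivially with $z'$. The Tate conjecture holds for $C^m$: this follows from \cite{OAI}, together with \cite{Mi99} in characteristic $p$ and \cite{Po} in characteristic $0$. So $z''$ is algebraic. The correspondence $z\otimes z'$ sends $z''$ to a nonzero multiple of $z$, so $z$ is algebraic. Lemma~\ref{lm:gen} completes the proof.
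\end{proof}

\section{Almost ordinary fibers}\label{sec:ao}

Here we do not compute the monodromy group. We show instead that the Tate classes on $A$ itself are fixed by a larger group. The algebra $D$ is no longer assumed to be commutative.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In the almost ordinary case, the two slopes with even denominator both equal $\frac12$, and we put $s=s_{2,w}$. In the K3 case we put $s=-s_{2,w}$. In both cases $s\in H$ acts by $-1$ on a nondegenerate plane $P$, and trivially on $P^\perp$.

Fix $\tau\in\Sigma$, and put $U=V_\tau+V_{\bar\tau}$. By \S\ref{sub:slopes}, we can choose $w$ so that $P\cap V_\tau\neq0$. The plane $P$ is stable under $D$ and nondegenerate, so $P\subseteq U$ and $P\cap V_{\bar\tau}\neq0$. Each $V_\tau$ is irreducible under the joint action of $G$ and $D$. Hence the planes $hP$, for $h\in G$, span $U$.

The invariants of $s$ in $\bigwedge V=\bigwedge P\otimes\bigwedge P^\perp$ form the subspace
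\[
\Bigl(\bigwedge\nolimits^0P\oplus\bigwedge\nolimits^2P\Bigr)\otimes\bigwedge P^\perp ,
\]
on which $\SL(P)$ acts trivially. The same applies to the conjugates of $s$. So every Tate class on $A$ is fixed by the connected group $K\subseteq\Sp(U)$ generated by the groups $\SL(hP)$.

We claim that $K$ acts irreducibly on $U$. Let $U'$ be a $K$-stable subspace. For each $h\in G$, either $hP\subseteq U'$ or $hP\perp U'$. Both conditions are closed in $h$, and they exclude each other because $hP$ is nondegenerate. As $G$ is connected, one of them holds for all $h$. Thus $U'=U$ or $U'=0$.

It follows that $K$ is semisimple. Its Lie algebra contains $\mathrm{diag}(1,0,\dots,0,-1)$, so $K=\Sp(U)$ by Lemma~\ref{lm:symp}. Now $V$ is the orthogonal sum of the spaces $U$, and every Tate class on $A$ is fixed by the product of their symplectic groups. It is therefore a polynomial in the classes $\theta_U\in\bigwedge^2U$ defined by the polarization. These classes are $H$-invariant, so they are combinations of divisor classes.
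\end{proof}

\section{Counting Newton polygons}\label{sec:count}

Let $\mathcal N_g$ be the set of Newton polygons of $g$-dimensional abelian varieties that have a dominant prime $r\geq7$ with $r>2g^{1/3}$ and $r\nmid g$.

\begin{proposition}\label{prop:count}
The proportion of Newton polygons of $g$-dimensional abelian varieties that belong to $\mathcal N_g$ tends to $1$ as $g\to\infty$.
\end{proposition}

\begin{proof}
We use the conditioning device for random partitions \cite{Fr}. All implied constants are absolute.

\emph{Step 1: the model.} For a rational number $\lambda\in[0,\frac12)$, let $h_\lambda$ be its denominator, and put $h_{1/2}=1$. A polygon is the same as a family of integers $Z_\lambda\geq0$, for $\lambda\in[0,\frac12]$, with $\sum h_\lambda Z_\lambda=g$. The slope $\lambda<\frac12$ has multiplicity $h_\lambda Z_\lambda$, and the slope $\frac12$ has multiplicity $2Z_{1/2}$. For $h\geq3$ there are $\varphi(h)/2$ values of $\lambda$ with $h_\lambda=h$.

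For $\beta>0$, make the $Z_\lambda$ independent random variables with $\bP(Z_\lambda\geq k)=e^{-\beta h_\lambda k}$. Put
\[
S'=\sum_{\lambda\neq0}h_\lambda Z_\lambda,\qquad S=S'+Z_0 .
\]
Conditioned on $S=g$, the resulting polygon is uniformly distributed. For $k=1,2,3$ and $\beta\to0$, we have
\[
\sum_{h\geq1}\varphi(h)\,\frac{h^ke^{-\beta h}}{(1-e^{-\beta h})^k}\asymp\beta^{-k-2}.
\]
So $S'$ has mean $\asymp\beta^{-3}$ and variance $\asymp\beta^{-4}$. The third absolute central moments of its summands add up to $O(\beta^{-5})$. Choose $\beta$ so that the mean of $S'$ is $g$. Then $\beta\asymp g^{-1/3}$.

\emph{Step 2: the cost of conditioning.} By the Berry--Esseen inequality, the distribution function of $S'$ is uniformly within $O(\beta)$ of that of a Gaussian with mean $g$ and standard deviation $\asymp\beta^{-2}$. Hence $S'$ lies in any given interval of length $1/\beta$ with probability $O(\beta)$. Also, for a large enough constant $c$, it lies in $(g-c/\beta,g]$ with probability at least $\beta$. Since $\bP(Z_0=k)=(1-e^{-\beta})e^{-\beta k}$, we deduce that
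\begin{equation}\label{eq:local}
\bP(S=g)\gg\beta^2,\qquad\bP(S=j)\ll\beta^2\quad\text{for all }j .
\end{equation}
The geometric distribution is memoryless. So for all $\lambda$ and $k$,
\begin{equation}\label{eq:tail}
\bP(Z_\lambda\geq k\mid S=g)=e^{-\beta h_\lambda k}\,\frac{\bP(S=g-h_\lambda k)}{\bP(S=g)}\ll e^{-\beta h_\lambda k}.
\end{equation}

\emph{Step 3: the multiplicities.} Put $R=1.2\,\beta^{-1}\log(1/\beta)$, so that $e^{-\beta R}=\beta^{1.2}$ and $R\asymp g^{1/3}\log g$. Consider the event that the slope $0$ has multiplicity at least $R$, or that some slope has multiplicity at least $2R$. By \eqref{eq:tail}, its conditional probability is
\[
\ll e^{-\beta R}+\sum_{h\geq1}h\,e^{-\beta\max(h,2R)}\ll\beta^{0.4}\log^2(1/\beta),
\]
which tends to $0$.

\emph{Step 4: an isolated prime.} Consider the primes $r\in[R,1.1R]$ such that $r\nmid g$ and $r+1$ is not a power of $2$. The last two conditions remove $O(\log g)$ primes. By the prime number theorem, $\gg\beta^{-1}$ primes remain. For each of them let $\mathcal E_r$ be the event $\sum_{h_\lambda=r}Z_\lambda=1$. These events are independent. As $re^{-\beta r}\to0$, for large $g$ we have
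\[
\bP(\mathcal E_r)=\frac{r-1}2\,e^{-\beta r}(1-e^{-\beta r})^{(r-1)/2}\geq\beta^{-1}\beta^{1.32}=\beta^{0.32}.
\]
So the probability that no $\mathcal E_r$ occurs is at most $\exp(-c'\beta^{-0.68})$, for some $c'>0$. By \eqref{eq:local}, it still tends to $0$ after conditioning on $S=g$.

Thus, with conditional probability tending to $1$, some $\mathcal E_r$ occurs and the event of Step 3 does not. In that case exactly $2r$ slopes have denominator $r$. No denominator is a proper multiple of $r$, because all multiplicities are less than $2R\leq2r$. So $r$ is isolated, and it is dominant. For large $g$ it also satisfies $r\geq7$ and $r>2g^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Proposition~\ref{prop:count} with Theorem~\ref{thm:B}(1) and (2).
\end{proof}

\begin{thebibliography}{Mi26}

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VIII, Hermann, 1968 and 1975.

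\bibitem[Br]{Br} M. Broe, \emph{The Tate conjecture for abelian fourfolds over finite fields}, arXiv:2608.28651.

\bibitem[BJ]{BJ} M. Broe and R. Jiang, \emph{The Tate conjecture for abelian fourfolds}, arXiv:2611.30237.

\bibitem[B\"u]{Bu} O. B\"ultel, \emph{Construction of abelian varieties with given monodromy}, Geom. Funct. Anal. 15 (2005).

\bibitem[Co]{Co} J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. 6 (2019).

\bibitem[De]{De} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[Fa]{Fa} G. Faltings, \emph{Complements to Mordell}, in Rational points, Vieweg, 1984.

\bibitem[Fr]{Fr} B. Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. 337 (1993).

\bibitem[Ji]{Ji} R. Jiang, \emph{$p$-adic monodromy and mod $p$ unlikely intersections, II}, preprint, 2025.

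\bibitem[Ka]{Ka} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton, 1990.

\bibitem[LZ]{LZ} H. W. Lenstra and Yu. G. Zarhin, \emph{The Tate conjecture for almost ordinary abelian varieties over finite fields}, in Advances in number theory, Oxford, 1993.

\bibitem[Li]{Li} N. Li, \emph{The Tate conjecture for abelian fivefolds over finite fields}, arXiv:2609.06265.

\bibitem[Ma]{Ma} E. Markman, \emph{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.

\bibitem[Mi99]{Mi99} J. S. Milne, \emph{Lefschetz motives and the Tate conjecture}, Compositio Math. 117 (1999).

\bibitem[Mi26]{Mi26} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

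\bibitem[OAI]{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026.

\bibitem[Pi]{Pi} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. reine angew. Math. 495 (1998).

\bibitem[Po]{Po} H. Pohlmann, \emph{Algebraic cycles on abelian varieties of complex multiplication type}, Ann. of Math. 88 (1968).

\bibitem[Ri]{Ri} K. Ribet, \emph{Hodge classes on certain types of abelian varieties}, Amer. J. Math. 105 (1983).

\bibitem[Se]{Se} J.-P. Serre, \emph{Sur les groupes de Galois attach\'es aux groupes $p$-divisibles}, in Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967.

\bibitem[Ta]{Ta} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).

\bibitem[UY]{UY} E. Ullmo and A. Yafaev, \emph{Mumford--Tate and generalised Shafarevich conjectures}, Ann. Math. Qu\'e. 37 (2013).

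\bibitem[Va]{Va} A. Vasiu, \emph{Some cases of the Mumford--Tate conjecture and Shimura varieties}, Indiana Univ. Math. J. 57 (2008).

\bibitem[Za76]{Za76} Yu. G. Zarhin, \emph{Abelian varieties in characteristic $p$}, Mat. Zametki 19 (1976).

\bibitem[Za85]{Za85} Yu. G. Zarhin, \emph{Weights of simple Lie algebras in the cohomology of algebraic varieties}, Math. USSR-Izv. 24 (1985).

\bibitem[Za92]{Za92} Yu. G. Zarhin, \emph{Abelian varieties having a reduction of K3 type}, Duke Math. J. 65 (1992).

\bibitem[Za93]{Za93} Yu. G. Zarhin, \emph{Abelian varieties of K3 type}, in S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91, Birkh\"auser, 1993.

\end{thebibliography}

\end{document}
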